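\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[Short Proofs for Unbounded B-Valued Variables]{Short Proofs for B-Valued Cauchy Transforms of Unbounded Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\B$ be a tracial von Neumann algebra. Williams characterized the
$\B$-valued Cauchy transforms of affiliated operators as the limits of
Cauchy transforms of tight sequences of bounded operators. We give a short
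proof that needs only pointwise convergence and uses no function theory:
the limiting operator is assembled from spectral truncations in an
ultraproduct. An example shows that one uniformity clause in the original
statement has to be corrected, and we supply the correction. We also give
direct proofs of the two companion results, that the Cauchy transform
determines the operator algebra and that the $\R$-transform linearizes
free convolution. The $\R$-transform is obtained on balls whose radius does
not depend on the matrix size.
\end{abstract}

\maketitle

\section{Introduction}

Voiculescu introduced free convolution for bounded random variables in
\cite{V1}, and its version with amalgamation over a subalgebra $\B$ in
\cite{V2}. In the scalar case, Bercovici and Voiculescu \cite{BV} removed
the assumption of boundedness by working with operators affiliated with a
tracial von Neumann algebra. Williams \cite{W} carried their theory over to
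the $\B$-valued setting. There an unbounded variable is studied through its
Cauchy transform, either on the non-commutative upper half plane $H^+(\B)$
or on a second domain $\Omega(\B)$ that mixes the upper and lower half
planes.

Our aim is to simplify the proofs of the main results of \cite{W}, and first
of all the proof of the following characterization.

\begin{theorem}[{\cite[Theorem 4.1]{W}}]\label{quoted}
A non-commutative function on $H^+(\B)$, or on $\Omega(\B)$, is the Cauchy
transform of a self-adjoint affiliated operator exactly when it is a weak
limit, uniformly on suitable subsets, of the Cauchy transforms of a tight
sequence of bounded self-adjoint operators.
\end{theorem}

The only earlier proof that we know is the original one. It places the
resolvents of the approximants in self-adjoint $2\times2$ matrices and
extracts a limit by a compactness theorem for $\B$-valued distributions. It
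then excludes a kernel by estimating scalar Cauchy transforms, inverts the
limit, and identifies its Cauchy transform by block matrix identities,
normal families and analytic continuation. Our proof, given under
Theorem \ref{main}, has none of these steps. The spectral truncations of a
tight sequence fit together to a self-adjoint operator affiliated with the
ultraproduct, and a one-line identity shows that its resolvent is the
sequence of resolvents. Both domains are treated at once. Ultraproducts of
unbounded operators are not new (see \cite[Section 4]{DSZ} and \cite{Ca}),
and we construct the simple case that we need.

The subsets in Theorem \ref{quoted} require a comment. In \cite{W} they are
the bounded sets on which $|\Im b|>r$ for some $r>0$. With this wording we
prove both implications on $H^+(\B)$, and on $\Omega(\B)$ we prove the
implication that produces an operator. The remaining implication is false
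as worded, by Proposition \ref{counter}. Its proof in \cite{W} uses the
bound $\|(b-a)^{-1}\|\le 1/r$, which does not follow from $|\Im b|>r$ when
$\Im b$ is indefinite. We prove it with a signed imaginary part $\Im(Jb)$
in place of $|\Im b|$, and the argument applies to every set on which the
resolvents are uniformly bounded.

The two other main results of \cite{W} also have short proofs.
Theorem \ref{unique} recovers the operator algebra from the Cauchy
transform \cite[Theorem 3.3]{W}, by the familiar device of reading moments
from nilpotent perturbations (see, for instance, \cite{BPV}).
Theorems \ref{Rexist} and \ref{Rsum} give the existence and additivity of
the $\R$-transform \cite[Theorems 6.1 and 6.3]{W}. Here we use Haagerup's
resolvent identity \cite{Ha}, which Aagaard \cite{Aa} combined with a
contraction argument to treat bounded $\B$-valued variables. The idea of
summing the resulting series in $L^2$ appears, for bounded scalar-valued
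variables, in work of Lehner \cite{Le}; see also \cite{HL}. What we add is
that the norm $\|E[z^*z]\|^{1/2}$ lets this method run directly on unbounded
operators. No truncation and no appeal to the bounded case is needed. The
domain contains balls of a radius independent of the matrix size, a point
left open in \cite[Section 6]{W}.

Section \ref{prelim} fixes notation and proves the resolvent bound.
Section \ref{recover} recovers the operator algebra, and
Section \ref{limits} proves the characterization. Section \ref{example}
contains the counterexample, and Section \ref{Rsec} treats the
$\R$-transform. The last four sections are independent of one another, and
no result of \cite{W} is used.

\section{Preliminaries}\label{prelim}

\subsection{Operator-Valued Probability Spaces}

All traces are faithful normal tracial states, denoted by $\tau$, and
$\|x\|_2=\tau(x^*x)^{1/2}$. We fix a tracial von Neumann algebra $(\B,\tau)$.
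By a \emph{$\B$-valued probability space} we mean a tracial von Neumann
algebra $(\A,\tau)\supset(\B,\tau)$ together with the conditional
expectation $E:\A\to\B$ determined by
\[
\tau(cE[x])=\tau(cx),\qquad c\in\B,\ x\in\A .
\]
It extends to the orthogonal projection of $L^2(\A)$ onto $L^2(\B)$. On
$M_n(\A)$ we write $\tau$ for the normalized trace and $E$ for the entrywise
expectation, and we abbreviate $a\otimes1_n$ to $a$. The \emph{weak
topology} is the one given by the normal functionals.

An element $x$ is \emph{centered} if $E[x]=0$. Subalgebras containing $\B$
are \emph{$\B$-free} if every alternating product of centered elements from
them is centered. The algebras of $n\times n$ matrices over them are then
$M_n(\B)$-free, as one sees by expanding the entries of a product.

\subsection{Affiliated Operators and Ultraproducts}

We use the following standard facts \cite{MvN,Ne}. The closed, densely
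defined operators affiliated with $\A$ form a $*$-algebra $\tilde\A$, which
contains $L^2(\A)$ as an $\A$-bimodule. The left and right supports of an
element of $\tilde\A$ have the same trace. In particular, if $xp=0$ for a
projection $p$, then the range projection of $x$ has trace at most
$\tau(1-p)$.

For $a\in\tilde\A^{sa}$, let $e_a$ be its spectral measure, and let
$W^*(\B,a)$ be the von Neumann algebra generated by $\B$ and
$(\pm i-a)^{-1}$. Self-adjoint operators are called $\B$-free if these
algebras are. A family $\{a_k\}$ is \emph{tight} if
\[
\lim_{N\to\infty}\ \inf_k\ \tau\big(e_{a_k}([-N,N])\big)=1 .
\]

Let $(\A_k,\tau)$ be tracial von Neumann algebras and $\omega$ a free
ultrafilter on $\mathbb N$. The norm bounded sequences $(x_k)$ with
$x_k\in\A_k$, modulo those with $\lim_\omega\|x_k\|_2=0$, form a von Neumann
algebra with trace $\tau((x_k))=\lim_\omega\tau(x_k)$. This is the
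\emph{ultraproduct} $\prod_\omega\A_k$ \cite[Appendix A]{BO}. If each $\A_k$
is a $\B$-valued probability space, then so is the ultraproduct, with $\B$
embedded as the constant sequences.

\subsection{Domains for the Cauchy Transform}

The \emph{Cauchy transform} of $a\in\tilde\A^{sa}$ is
\[
G_a(b)=E\big[(b-a)^{-1}\big],
\]
defined for those $b\in M_n(\B)$, $n\ge1$, for which $b-a$ has a bounded
inverse. It is analytic in $b$, by the Neumann series. A \emph{sign matrix}
is a diagonal matrix with entries $\pm1$.

\begin{lemma}\label{res}
Let $a\in\tilde\A^{sa}$ and $b\in M_n(\B)$. If $\Im(Jb)\ge r>0$ for a sign
matrix $J$, then $(b-a)^{-1}\in M_n(\A)$ and $\|(b-a)^{-1}\|\le1/r$.
\end{lemma}

\begin{proof}
Since $J$ commutes with $a\otimes 1_n$, the operator $Ja$ is self-adjoint.
Hence $T=Jb-Ja$ satisfies $|\Im\langle T\xi,\xi\rangle|\ge r\|\xi\|^2$ on
its domain, and so does $T^*=(Jb)^*-Ja$. Both operators are therefore
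bounded below by $r$, so $T$ has an inverse of norm at most $1/r$. This
inverse is bounded and affiliated, so it lies in $M_n(\A)$. Finally,
$(b-a)^{-1}=T^{-1}J$.
\end{proof}

We recall the two domains of \cite{W}. The set $H^+(\B)$ consists of the
matrices over $\B$, of all sizes, with $\Im b\ge r$ for some $r>0$. On it we
put $J=1$. The set $\Omega(\B)$ is the union of the sets
$\Omega_n(\B)\subset M_{2n}(\B)$, on which we put
$J=\diag(1,-1,\dots,1,-1)$. Here $\Omega_n(\B)$ is the union of the open
balls $\{\|b-d\|<\rho\}$, over all $\rho>0$ and all diagonal
$d\in M_{2n}(\B)$ with $\Im(Jd)\ge\rho$. On such a ball
$\Im(Jb)\ge\rho-\|b-d\|>0$. Thus each of the two domains $\D$ is the union
of the sets
\[
\D_r=\{b\in\D:\ \Im(Jb)\ge r\},\qquad r>0,
\]
and on $\D_r$ all resolvents are bounded by $1/r$.

\section{Recovering the Operator Algebra}\label{recover}

\begin{theorem}\label{unique}
Let $a,a'$ be self-adjoint operators affiliated with $\B$-valued probability
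spaces, and suppose that $G_a=G_{a'}$ on $\Omega(\B)$. Then there is a trace
preserving isomorphism $W^*(\B,a)\to W^*(\B,a')$ that fixes $\B$ and sends
$a$ to $a'$. It is implemented by a unitary between the $L^2$ spaces of these
algebras.
\end{theorem}

\begin{proof}
Put $r_\pm=(\pm i-a)^{-1}$, so that $r_-=r_+^*$. Fix signs
$\epsilon_1,\dots,\epsilon_m$ and elements $c_1,\dots,c_{m-1}\in\B$ of norm
less than $1$. Let $k_l=2l-1$ if $\epsilon_l=+$ and $k_l=2l$ otherwise, and
let $h\in M_{2m}(\B)$ have the entries $c_l$ in the positions
$(k_l,k_{l+1})$ and zeros elsewhere. Then $\|h\|<1$, so
$iJ-h\in\Omega_m(\B)$. With $R=\diag(r_+,r_-,\dots,r_+,r_-)$ we have
$(iJ-h-a)^{-1}=\sum_{j<m}(Rh)^jR$, and hence
\[
G_a(iJ-h)_{k_1,k_m}
=E\big[r_{\epsilon_1}c_1r_{\epsilon_2}\cdots c_{m-1}r_{\epsilon_m}\big].
\]
By scaling and bimodularity, every polynomial in $r_\pm$ with coefficients
in $\B$ has the same expectation as the corresponding polynomial in
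$r'_\pm=(\pm i-a')^{-1}$.

Consequently $P(r_+,r_-)\mapsto P(r_+',r_-')$ is well defined, preserves
$\|\cdot\|_2$, and extends to a unitary between the two $L^2$ spaces.
Conjugation by this unitary fixes $\B$, sends $r_\pm$ to $r_\pm'$ and
preserves the trace.
\end{proof}

As in \cite[Theorem 3.4]{W}, it follows that the convolution operations are
well defined.

\begin{corollary}
Let $T_1,\dots,T_m\in\tilde\A^{sa}$ be $\B$-free, and let $Q$ be a
self-adjoint polynomial with coefficients in $\B$. Then
$G_{Q(T_1,\dots,T_m)}$ is determined by the restrictions of the $G_{T_j}$ to
$\Omega(\B)$.
\end{corollary}

\begin{proof}
By freeness, the expectations of polynomials in all the $(\pm i-T_j)^{-1}$
are determined by those involving a single $j$, and hence by the $G_{T_j}$.
For two such families, the last paragraph of the preceding proof gives a
trace preserving spatial isomorphism that fixes $\B$ and matches the $T_j$.
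It therefore matches the operators $Q(T_1,\dots,T_m)$ and commutes with $E$.
\end{proof}

\section{Cauchy Transforms as Limits}\label{limits}

We now prove Theorem \ref{quoted} in the following form. The operators in
the statement may belong to any $\B$-valued probability spaces.

\begin{theorem}\label{main}
Let $\D$ be $H^+(\B)$ or $\Omega(\B)$, and let $G$ assign to each $b\in\D$ a
matrix over $\B$ of the same size. The following are equivalent.
\begin{enumerate}
\item\label{one} $G=G_a$ on $\D$ for a self-adjoint affiliated operator $a$.
\item\label{two} There is a tight sequence of bounded self-adjoint operators
$a_k$ such that $G_{a_k}\to G$ weakly, uniformly on $\D_r\cap M_n(\B)$ for
all $r$ and $n$.
\item\label{three} There is a tight sequence of bounded self-adjoint
operators $a_k$ such that $G_{a_k}(b)\to G(b)$ weakly for each $b\in\D$.
\end{enumerate}
\end{theorem}

\begin{proof}
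Assume \eqref{one}, and put $p_k=e_a([-k,k])$ and $a_k=ap_k$. This sequence
is tight, because $e_{a_k}([-N,N])\ge p_N$. For $b\in\D_r$, the difference
\[
(b-a)^{-1}-(b-a_k)^{-1}=(b-a)^{-1}(a-a_k)(b-a_k)^{-1}
\]
has norm at most $2/r$. Since $(a-a_k)p_k=0$, its range projection has trace
at most $\tau(1-p_k)$. Therefore
\begin{equation}\label{rate}
\|G_a(b)-G_{a_k}(b)\|_2\le\frac2r\,\tau(1-p_k)^{1/2}\longrightarrow0 .
\end{equation}
On a norm bounded set, $\|\cdot\|_2$ convergence implies weak convergence,
so \eqref{two} holds. Clearly \eqref{two} implies \eqref{three}.

Assume \eqref{three}, with $a_k\in\A_k$, and let $\M=\prod_\omega\A_k$. For
$N\ge1$ put $p_{k,N}=e_{a_k}([-N,N])$ and define elements of $\M$ by
\[
P_N=(p_{k,N})_k,\qquad A_N=(a_kp_{k,N})_k,\qquad P_0=A_0=0 .
\]
The projections $P_N$ increase to $1$, by tightness, and
$A_N^*=A_N=A_LP_N$ for $L\ge N$. Thus the bounded self-adjoint operators
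$A_N-A_{N-1}$ are supported on the orthogonal projections $P_N-P_{N-1}$.
Their direct sum is an operator $a\in\tilde\M^{sa}$ with $aP_N=A_N$.

Fix $b\in\D\cap M_n(\B)$. By Lemma \ref{res}, the resolvents
$s_k=(b-a_k)^{-1}$ are uniformly bounded, so they define $s\in M_n(\M)$, and
\[
s(b-a)P_N=\big(s_k(b-a_k)p_{k,N}\big)_k=P_N .
\]
As $P_N\uparrow1$, this gives $s(b-a)=1$, that is, $s=(b-a)^{-1}$. For every
$c\in M_n(\B)$ we conclude that
\[
\tau(cG_a(b))=\tau(cs)=\lim_\omega\tau(cs_k)
=\lim_\omega\tau(cG_{a_k}(b))=\tau(cG(b)).
\]
Hence $G_a(b)=G(b)$, which is \eqref{one}.
\end{proof}

\begin{remark}
We compare this with the wording of \cite{W}. Every point of $\D$ has
invertible imaginary part, so the convergence assumed there implies
\eqref{three}. On $H^+(\B)$, the sets used there are the bounded subsets of
the $\D_r$, so they are covered by \eqref{two}. On $\Omega(\B)$, the
quantities $\Im(Jb)$ and $|\Im b|$ agree at the diagonal points. Moreover,
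$\D_r$ contains every point at distance at least $r$ from the complement of
$\D$, as one sees by moving $b$ in the direction $-iJ$. Finally,
\eqref{rate} holds wherever the two resolvents are bounded by $1/r$, and it
involves neither $\|b\|$ nor the matrix size.
\end{remark}

\section{A Counterexample Concerning Uniform Convergence}\label{example}

The next result shows that on $\Omega(\B)$ one cannot ask for uniform
convergence on all bounded sets with $|\Im b|>r$, whatever approximants are
chosen. It is not used elsewhere.

\begin{proposition}\label{counter}
There are an algebra $\B$, an operator $a\in\tilde\B^{sa}$ and a bounded set
$\mathcal O\subset\Omega_1(\B)$ on which $|\Im b|=1$, such that no sequence
of bounded self-adjoint operators $a_k$ has $G_{a_k}\to G_a$ weakly and
uniformly on $\mathcal O$.
\end{proposition}

\begin{proof}
Let $\B=\ell^\infty(\mathbb N,M_2(\mathbb C))$, with any faithful normal
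tracial state, and let $a=(\diag(0,j))_{j\ge1}$. Let $q_1,q_2\in\B$ be the
projections whose $j$th components have ranges $\mathbb C(1,0)$ and
$\mathbb C(j,1)$. Then $q_1\vee q_2=1$ and $\|aq_l\|\le1$. So
$\beta_l=aq_l+q_la-q_laq_l$ lies in $\B^{sa}$ and satisfies
$\beta_lq_l=aq_l$. Let $\mathcal O$ consist of the matrices
\[
b_{l,t}=\begin{bmatrix}\beta_l+i&t\\ t&\beta_l-i\end{bmatrix},
\qquad l=1,2,\quad 0<t<1 .
\]
They lie in $\Omega_1(\B)$ and have imaginary part $\diag(1,-1)$.

For any self-adjoint $a'$, the upper right entry of $(b_{l,t}-a')^{-1}$ is
$-t\big((\beta_l-a')^2+1-t^2\big)^{-1}$. The spectral theorem gives
\[
\lim_{t\uparrow1}\ (t^2-1)\,\tau\big(q_l\,G_{a'}(b_{l,t})_{1,2}\big)
=\tau\big(q_l\,e_{\beta_l-a'}(\{0\})\big).
\]
For $a'=a$ this limit is $\tau(q_l)$. Suppose that $G_{a_k}\to G_a$ weakly
and uniformly on $\mathcal O$. Then for some $k$ the numbers
$\tau\big(q_l(G_{a_k}-G_a)(b_{l,t})_{1,2}\big)$ are bounded in $l$ and $t$,
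so the limit is $\tau(q_l)$ for $a'=a_k$ as well. It follows that
$q_l\le e_{\beta_l-a_k}(\{0\})$, and so $a_kq_l=\beta_lq_l=aq_l$ for
$l=1,2$. Since $q_1\vee q_2=1$, we get $a_k=a$. But $a$ is unbounded.
\end{proof}

\section{Existence and Additivity of the R-transform}\label{Rsec}

For $z\in M_n(\A)$ put $\|z\|_E=\|E[z^*z]\|^{1/2}$. This quantity dominates
$\|z\|_2$, $\|E[z]\|$ and $\|z-E[z]\|_E$. It also satisfies
$\|z'zc\|_E\le\|z'\|\,\|z\|_E\,\|c\|$ for $z'\in M_n(\A)$ and
$c\in M_n(\B)$.

Call $\lambda>0$ \emph{admissible} for $X\in\tilde\A^{sa}$ if
\[
\big\|E\big[\lambda^2X^2(1+\lambda^2X^2)^{-1}\big]\big\|^{1/2}\le\tfrac1{200}.
\]
If $\B$ is finite dimensional, there is a constant $C$ with
$\|c\|\le C\tau(c)$ for all positive $c\in\B$. The square of the left side
is then at most
$C\lambda^2N^2+C\tau(e_X(\mathbb R\setminus[-N,N]))$ for every $N$. Hence
\emph{for finite dimensional $\B$, all sufficiently small $\lambda$ are
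admissible for all members of a given tight family.}

Fix $n$ and any sign matrix $J$ of size $n$, and define subsets of $M_n(\B)$
by
\[
V_\lambda=\{w:\|w-i\lambda J\|<\lambda/8\},\qquad
U_\lambda=\{b:\|b-(i\lambda J)^{-1}\|\le1/(4\lambda)\}.
\]
For alternating $J$, the center of $V_\lambda$ is the point used in
\cite[Theorem 6.1]{W}, and $V_\lambda\subset\Omega(\B)$. Admissibility does
not involve $n$. So the next two theorems contain
\cite[Theorems 6.1 and 6.3]{W}, with radius $\lambda/8$ and a single range
of $\lambda$ for all matrix sizes.

\begin{theorem}\label{Rexist}
Let $\lambda$ be admissible for $X$. For each $w\in V_\lambda$ there is
exactly one $b\in U_\lambda$ with $G_X(b)=w$. The function
$\R_X(w)=b-w^{-1}$ is analytic on $V_\lambda$ and bounded by
$1/(20\lambda)$.
\end{theorem}

\begin{proof}
Replacing $X,b,w$ by $\lambda X,\lambda b,w/\lambda$, we may assume that
$\lambda=1$. Put $d=-iJ$ and let $\|b-d\|\le\frac12$. Then
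$\|b\|\le\frac32$, and Lemma \ref{res}, with the sign matrix $-J$, bounds
$(b-X)^{-1}$ and $b^{-1}$ by $2$. Write
\[
z:=(b-X)^{-1}-b^{-1}
=\big[1+(b-X)^{-1}(d-b)\big]\cdot(d-X)^{-1}X\cdot b^{-1}.
\]
The outer factors have norm at most $2$, and the middle one has squared
modulus $X^2(1+X^2)^{-1}$. Hence
\begin{equation}\label{small}
\|z\|_E\le\tfrac1{50}.
\end{equation}
So $G_X(b)=b^{-1}(1+bE[z])$ with $\|bE[z]\|\le\frac3{100}$. Thus $G_X(b)$ is
invertible, and the analytic function $h(b)=G_X(b)^{-1}-b$ satisfies
$\|h(b)\|\le\frac3{97}\cdot\frac32<\frac1{20}$. By the Cauchy estimate, its
derivative has norm at most $\frac15$ on $U_1$.

For $w\in V_1$ we have $\|w^{-1}-d\|<\frac17$. Hence $b\mapsto w^{-1}-h(b)$
maps the closed ball $U_1$ into itself, with Lipschitz constant $\frac15$.
Its unique fixed point is the unique solution of $G_X(b)=w$ in $U_1$, and
$b-w^{-1}=-h(b)$. The iterates starting at $d$ are analytic in $w$ and
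converge uniformly, so the fixed point is analytic in $w$.
\end{proof}

The definitions for two admissible values $\lambda'\le\lambda$ agree on
$V_\lambda\cap V_{\lambda'}$. Indeed, the solution found for $\lambda$ is
within $1/(20\lambda')$ of $w^{-1}$, and so it lies in $U_{\lambda'}$.

\begin{theorem}\label{Rsum}
Let $X,Y\in\tilde\A^{sa}$ be $\B$-free, and let $\lambda$ be admissible for
$X$, $Y$ and $X+Y$. (If $\B$ is finite dimensional, every small $\lambda$
will do.) Then
\[
\R_{X+Y}=\R_X+\R_Y\quad\text{on }V_\lambda .
\]
\end{theorem}

\begin{proof}
Again take $\lambda=1$. Fix $w\in V_1$ and put
\[
b_1=w^{-1}+\R_X(w),\qquad b_2=w^{-1}+\R_Y(w),\qquad b=b_1+b_2-w^{-1}.
\]
Since $\frac17+\frac2{20}<\frac14$, we have $b\in U_1$. By the uniqueness in
Theorem \ref{Rexist}, it suffices to show that $G_{X+Y}(b)=w$.

The bounded operators
\[
x=(b_1-X)^{-1}w^{-1}-1,\qquad y=(b_2-Y)^{-1}w^{-1}-1
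\]
are centered and belong to $M_n(\B)$-free algebras. We have
$x=(z-E[z])w^{-1}$, where $z$ is as in \eqref{small} at the point $b_1$. So
$\|x\|_E<1$, and likewise $\|y\|_E<1$. In $M_n(\tilde\A)$ we have Haagerup's
identity
\begin{equation}\label{haag}
\begin{split}
w(b-X-Y)&=(1+x)^{-1}+(1+y)^{-1}-1\\
&=(1+x)^{-1}(1-xy)(1+y)^{-1}.
\end{split}
\end{equation}

Let $uv$ be an alternating word in $x$ and $y$, with first letter $u$. Then
$v^*(u^*u-E[u^*u])v$ is an alternating product of centered elements, so
\[
E[v^*u^*uv]=E\big[v^*E[u^*u]v\big]\le\|u\|_E^2\,E[v^*v].
\]
By induction, $\|(xy)^m\|_2\le\|(xy)^m\|_E\le(\|x\|_E\|y\|_E)^m$. Hence
$\xi=\sum_{m\ge0}(xy)^m$ converges in $L^2$ and satisfies $(1-xy)\xi=1$. Now
\eqref{haag} gives
\[
(b-X-Y)^{-1}w^{-1}=(1+y)\,\xi\,(1+x).
\]
The right side is the $L^2$ sum of $1$ and of nonempty alternating words in
$x$ and $y$. These words are centered, by freeness. Applying $E$, we obtain
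$G_{X+Y}(b)w^{-1}=1$.
\end{proof}

\end{document}
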